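\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Three 1-factors that almost cover a cubic graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small Let $\mu_3(G)$ be the least number of edges left uncovered by three 1-factors of a
bridgeless cubic graph $G$. Steffen proved that $G$ has three 1-factors with empty
intersection if $\mu_3(G) \leq 6$, and that five 1-factors cover $G$ if $\mu_3(G) \leq 4$
and all 3-edge-cuts of $G$ are trivial. We derive both theorems directly from Edmonds'
description of the perfect matching polytope, without using the structure theory of cores.
The proof of the second theorem takes two paragraphs, and it extends the result to
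$\mu_3(G) \leq 5$.}
\end{abstract}

\section{Introduction}

All graphs are finite, and parallel edges are allowed unless a graph is called simple.
A bridgeless cubic graph has no loops. We identify a 1-factor with its edge set.
For $X \subseteq V(G)$, the {\em cut} $\partial X$ consists of the edges with exactly one
end in $X$. A cut with three edges is a {\em 3-edge-cut}, and it is {\em trivial} if it is
the set $\partial v$ of edges at a vertex $v$.

Given 1-factors $M_1, M_2, M_3$ of a cubic graph $G$, not necessarily distinct, let $E_i$
denote the set of edges that lie in exactly $i$ of them. The edges of $E_0$ are
{\em uncovered}. The minimum of $|E_0|$ over all triples is $\mu_3(G)$, also known as the
{\em colouring defect} of $G$. A triple that attains the minimum is {\em optimal}.
This parameter was introduced by Steffen \cite{St} as an approach to the following two
conjectures.

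\begin{conjecture}[Berge, see \cite{Maz11}] \label{Berge}
The edge set of a bridgeless cubic graph is always a union of five 1-factors.
\end{conjecture}

\begin{conjecture}[Fan and Raspaud \cite{FR}] \label{FanRaspaud}
In every bridgeless cubic graph there are 1-factors $M_1, M_2, M_3$ with
$M_1 \cap M_2 \cap M_3 = \emptyset$.
\end{conjecture}

Five 1-factors as in Conjecture \ref{Berge} form a {\em Berge-cover}. The {\em core} of a
triple is the subgraph formed by $E_0 \cup E_2 \cup E_3$. It is {\em cyclic}, that is,
2-regular, exactly when $E_3 = \emptyset$. So Conjecture \ref{FanRaspaud} asks for a cyclic
core. We take as the main result of \cite{St} its sufficient conditions for these two
conjectures, Theorems 2.11 and 2.14 there.

\begin{theorem}[Steffen \cite{St}] \label{main}
Let $G$ be a bridgeless cubic graph. \\
1) If $G$ is simple and $\mu_3(G) \leq 6$, then some core of $G$ is cyclic. \\
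2) If $G$ is simple and triangle-free and $\mu_3(G) \leq 5$, then the core of every optimal
triple is cyclic. \\
3) If all 3-edge-cuts of $G$ are trivial and $\mu_3(G) \leq 4$, then $G$ has a Berge-cover.
\end{theorem}

In \cite{St}, parts 1) and 2) come from a case analysis of small cores. Part 1) also relies
on the theorem of M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS} that Conjecture
\ref{FanRaspaud} holds for graphs of oddness 2. Part 3) is then deduced from part 2) and a
theorem of Seymour \cite{Sey} on edge multicolorings. Karab\'a\v{s}, M\'a\v{c}ajov\'a,
Nedela and \v{S}koviera \cite{KMNS} gave a second proof of part 3) for cyclically
4-edge-connected graphs. They use Tutte's 1-factor theorem to obtain a structure theorem
for 6-edge-cuts, and they too have to determine the shape of the core. They also prove
Conjecture \ref{Berge} for all bridgeless cubic graphs with $\mu_3(G) = 3$, a result which
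we do not recover.

Section \ref{three} proves Theorem \ref{main}. The only result used without proof is
Edmonds' theorem \cite{Edm}.

Our main contribution is the proof of part 3) in Section \ref{sec_Berge}. We find a random
1-factor that contains each uncovered edge with probability $\frac{1}{2}$, and we average
twice. The shape of the core plays no role, the triple need not be optimal, and five
uncovered edges are allowed. We have not found the case $\mu_3(G) = 5$ in the literature.
The method of weighting edges by how often they are covered and then applying Edmonds'
theorem is due to Kaiser, Kr\'al' and Norine \cite{KKN}. Mazzuoccolo \cite{Maz13} developed
it further, and the parity argument on cuts that we need also occurs there. After three
suitably chosen 1-factors, his weights give each uncovered edge probability $\frac{4}{9}$.
Our observation is that $\frac{1}{2}$ is possible when at most five edges are uncovered,
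and that this is enough to complete the cover.

Parts 1) and 2) are proved in Section \ref{sec_FR}. For part 1) we only combine known ideas.
The count of pairwise intersections is that of Jin and Steffen \cite[Theorem 2.2]{JS}, and
the final step, choosing a third 1-factor that avoids two given edges, was used by Fouquet
and Vanherpe \cite{FV}. Together they make \cite{MS} unnecessary. (As we recall, Jin's thesis
\cite{Jin} treats larger values of $\mu_3$ under stronger connectivity assumptions; we have
not compared its proofs with ours.) For part 2) we keep Steffen's exchange along an
alternating circuit, but we replace the classification of cores by a look at the four
neighbors of one edge.

\section{Three 1-factors and a random 1-factor} \label{three}

Throughout this section, $G$ is a bridgeless cubic graph with 1-factors $M_1, M_2, M_3$,
and $k = |E_0|$. Let $w(e)$ be the number of indices $i$ with $e \in M_i$. For a function
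$f$ on $E(G)$ and $D \subseteq E(G)$, put $f(D) = \sum_{e \in D} f(e)$. The identity in the
first lemma appears in \cite{St}.

\begin{lemma} \label{count}
We have $k = |E_2| + 2|E_3|$, and $w(D) \leq |D| + k$ for every $D \subseteq E(G)$.
\end{lemma}
{\bf Proof.} Each $M_i$ contains a third of the edges, so $\sum_{e \in E(G)} (w(e)-1) = 0$.
The negative terms of this sum add up to $-k$. Hence the positive terms, whose total is
$|E_2| + 2|E_3|$, add up to $k$. In particular, the terms with $e \in D$ add up to at most
$k$. \hfill $\square$

\begin{theorem}[Edmonds \cite{Edm}] \label{Edmonds}
Let $H$ be a loopless graph and $x \colon E(H) \rightarrow \mathbb{R}_{\geq 0}$. Suppose that
$x(\partial v) = 1$ for every vertex $v$, and $x(\partial X) \geq 1$ for every
$X \subseteq V(H)$ of odd size. Then $x$ is a convex combination of characteristic vectors
of 1-factors. Equivalently, there is a random 1-factor $N$ of $H$ that contains each edge
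$e$ with probability $x(e)$.
\end{theorem}

An {\em outcome} of $N$ is a 1-factor that occurs with positive probability. If $|X|$ is odd,
then $|\partial X|$ is odd because $G$ is cubic, and $|\partial X| \geq 3$ because $G$ is
bridgeless. This gives the following classical facts (see \cite{Ple}).

\begin{corollary} \label{third}
Each edge of $G$ lies in a 1-factor, and each set of at most two edges is disjoint from a
1-factor.
\end{corollary}
{\bf Proof.} Apply Theorem \ref{Edmonds} with $x \equiv \frac{1}{3}$. Each edge lies in an
outcome of $N$. The mean number of edges that $N$ shares with a set of at most two edges is
less than 1, so some outcome shares none. \hfill $\square$

\subsection{Three 1-factors with empty intersection} \label{sec_FR}

The next theorem contains parts 1) and 2) of Theorem \ref{main}.

\begin{theorem} \label{thm_FR}
Let $M_1, M_2, M_3$ be an optimal triple of a bridgeless cubic graph $G$. \\
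1) If $k \leq 6$, then $G$ has three 1-factors with empty intersection. \\
2) If $k \leq 5$ and $G$ is simple and triangle-free, then
$M_1 \cap M_2 \cap M_3 = \emptyset$.
\end{theorem}
{\bf Proof.} Both statements hold if $E_3 = \emptyset$, so suppose that $uv \in E_3$.

1) If $E_2 = \emptyset$, then the values of $w$ at each vertex are $1,1,1$ or $3,0,0$, and
adjacent vertices are of the same kind. Thus $M_1, M_2, M_3$ coincide on the component of
$G$ that contains $uv$. On this component, replace $M_3$ by a 1-factor through an uncovered
edge (Corollary \ref{third}). This decreases $k$, contrary to optimality.
Hence $E_2 \neq \emptyset$, and Lemma \ref{count} gives
\[
\sum_{i<j} |M_i \cap M_j| = |E_2| + 3|E_3| < \tfrac{3}{2}\,(|E_2| + 2|E_3|)
= \tfrac{3}{2}\,k \leq 9.
\]
So two of the three 1-factors share at most two edges. By Corollary \ref{third}, some
1-factor avoids these edges.

2) Let $a,b$ be the other neighbors of $u$, and $c,d$ the other neighbors of $v$. As $G$ is
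simple and triangle-free, these four vertices are distinct, and neither $ab$ nor $cd$ is an
edge. The edges $ua, ub, vc, vd$ are uncovered. Thus at each of $a,b,c,d$ the three
1-factors use at most two edges, and one of these lies in $E_2 \cup E_3$.

If the four edges so obtained are distinct, then together with $uv$ they give
$k = |E_2| + 2|E_3| \geq 4 + 2$, which is false. So two of them coincide. By symmetry we may
assume that $ac \in E_2 \cup E_3$ and $ac \in M_1$. In $M_1$, exchange $uv$ and $ac$ for
$ua$ and $vc$. The result is a 1-factor, the two removed edges are still covered, and $k$
decreases by 2. This contradicts optimality. \hfill $\square$

\subsection{Berge-covers} \label{sec_Berge}

Applied to an optimal triple, the next theorem gives part 3) of Theorem \ref{main}, with 5
in place of 4.

\begin{theorem} \label{thm_Berge}
Let $G$ be a bridgeless cubic graph all of whose 3-edge-cuts are trivial. If three 1-factors
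$M_1, M_2, M_3$ leave $k \leq 5$ edges uncovered, then there are 1-factors $M_4$ and $M_5$
with $M_1 \cup \dots \cup M_5 = E(G)$.
\end{theorem}
{\bf Proof.} We check that Theorem \ref{Edmonds} applies to
\[
x(e) = \frac{3 - w(e)}{6}.
\]
Clearly $x \geq 0$, and $x(\partial v) = (9-3)/6 = 1$ for each vertex $v$. Let
$D = \partial X$ with $|X|$ odd. If $|D| = 3$, then $D$ is trivial and $x(D) = 1$. Otherwise
$|D| \geq 5$, and by Lemma \ref{count},
\[
\sum_{i=1}^{3} |D - M_i| = 6\,x(D) = 3|D| - w(D) \geq 2|D| - k \geq 5.
\]
The sum on the left is even, because the 2-factor $E(G) - M_i$ meets every cut in an even
number of edges. Hence $x(D) \geq 1$.

We obtain a random 1-factor $N$ that contains each edge of $E_0$ with probability
$\frac{1}{2}$. The mean of $|E_0 - N|$ is $k/2 < 3$. So there is an outcome $M_4$ for which
$R = E_0 - M_4$ has at most two edges. If $R = \emptyset$, take $M_5 = M_4$. Otherwise, the
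integer $|R - N|$ has mean $|R|/2 \leq 1$, and it exceeds this mean when $N = M_4$.
Therefore it is below the mean, and hence equal to 0, for some outcome $M_5$. Then
$E_0 \subseteq M_4 \cup M_5$. \hfill $\square$

\section{Remarks on the hypotheses}

The assumption on 3-edge-cuts in Theorem \ref{thm_Berge} serves only to ensure that
$w(D) = 3$ for each such cut $D$. So the theorem holds in every bridgeless cubic graph,
provided that each of $M_1, M_2, M_3$ has exactly one edge in each 3-edge-cut. Two additional
1-factors may be needed, since the Petersen graph has $\mu_3 = 3$ and is not covered by four
1-factors.

The argument does not reach $k = 6$, for two reasons. Lemma \ref{count} then permits a cut
$D$ with five edges and $w(D) = 11$, for which $x(D) < 1$. Moreover, probability
$\frac{1}{2}$ alone no longer suffices: each point of the 2-$(6,3,2)$ design lies in half of
the ten blocks, yet no two blocks cover all six points.

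\begin{thebibliography}{99}

\bibitem{Edm} J.~Edmonds, Maximum matching and a polyhedron with 0,1-vertices,
J.~Res.~Nat.~Bur.~Standards Sect.~B 69B (1965) 125--130.

\bibitem{FR} G.~Fan, A.~Raspaud, Fulkerson's conjecture and circuit covers,
J.~Combin.~Theory Ser.~B 61 (1994) 133--138.

\bibitem{FV} J.-L.~Fouquet, J.-M.~Vanherpe, On Fan Raspaud conjecture,
arXiv:0809.4821 (2008).

\bibitem{Jin} L.~Jin, Covers and cores of $r$-graphs, Dissertation,
Universit\"at Paderborn (2017).

\bibitem{JS} L.~Jin, E.~Steffen, Petersen cores and the oddness of cubic graphs,
arXiv:1501.00860 (2015).

\bibitem{KKN} T.~Kaiser, D.~Kr\'al', S.~Norine, Unions of perfect matchings in cubic graphs,
in: Topics in Discrete Mathematics, Springer, Berlin (2006) 225--230.

\bibitem{KMNS} J.~Karab\'a\v{s}, E.~M\'a\v{c}ajov\'a, R.~Nedela, M.~\v{S}koviera,
Berge's conjecture for cubic graphs with small colouring defect, arXiv:2210.13234 (2022).

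\bibitem{MS} E.~M\'a\v{c}ajov\'a, M.~\v{S}koviera, Sparsely intersecting perfect matchings in
cubic graphs, Combinatorica 34 (2014) 61--94.

\bibitem{Maz11} G.~Mazzuoccolo, The equivalence of two conjectures of Berge and Fulkerson,
J.~Graph Theory 68 (2011) 125--128.

\bibitem{Maz13} G.~Mazzuoccolo, Covering a cubic graph with perfect matchings,
Discrete Math.~313 (2013) 2292--2296.

\bibitem{Ple} J.~Plesn\'{\i}k, Connectivity of regular graphs and the existence of 1-factors,
Mat.~\v{C}asopis 22 (1972) 310--318.

\bibitem{Sey} P.~D.~Seymour, On multi-colourings of cubic graphs, and conjectures of
Fulkerson and Tutte, Proc.~London Math.~Soc.~38 (1979) 423--460.

\bibitem{St} E.~Steffen, 1-factor and cycle covers of cubic graphs,
J.~Graph Theory 78 (2015) 195--206; arXiv:1209.4510.

\end{thebibliography}

\end{document}
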